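# On the Degrees of Freedom of the $K$-user Interference Channel with Coordinated Transmission and Reception

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the fully connected $K$-user Gaussian interference channel with Coordinated Multi-Point (CoMP) processing, in which each message is known to $M_t$ consecutive transmitters and is decoded from $M_r$ consecutive receivers. For $M_r=1$, Annapureddy, El Gamal and Veeravalli achieved $(K+M_t-1)/2$ Degrees of Freedom (DoF) when $K<10$, and conjectured that this is possible for every $K$. We prove the conjecture and determine the exact sum DoF for all $K$, $M_t$ and $M_r$. In the open regime $M_t+M_r\le K$, it equals $(K+M_t+M_r-2)/2$ if $K+M_t+M_r$ is even, and $K(K+M_t+M_r-3)/(2K-2)$ otherwise. The result holds for almost all channel gains, even without variation in time or frequency. The scheme is first designed for a deterministic model with a fictitious cognitive relay, whose signal neutralizes the interference at all destinations simultaneously. The relay is then emulated by local operations at the transmitters and receivers.

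## I. Introduction

The throughput of dense wireless networks is limited mainly by interference. Backhaul links offer a remedy: base stations that share messages can transmit jointly, and those that share received signals can decode jointly. Sharing everything across a large network is expensive, so each message is normally handled by a few neighboring nodes. We ask how much such limited cooperation can gain at high SNR.

We study the CoMP channel of [1]. It has $K$ transmitters and $K$ receivers, indexed cyclically, and every receiver hears every transmitter. Message $i$ is known to the $M_t$ transmitters starting at $i$ and is decoded from the $M_r$ receivers starting at $i$. The model contains the interference channel ($M_t=M_r=1$), the multi-antenna broadcast channel ($M_t=K$, $M_r=1$) and the multi-antenna multiple access channel ($M_t=1$, $M_r=K$).

*Past Work.* Without cooperation the sum DoF is $K/2$, both for varying gains [2] and for almost all constant gains [3], [4]. Networks whose transmitters know some of the other messages were considered in [5].

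The closest work is [1]. It shows that the CoMP channel has $K$ DoF if and only if $M_t+M_r\ge K+1$, and it derives outer bounds that include $\lceil (K+M_t+M_r-2)/2\rceil$. For $M_r=1$ and $K<10$ it achieves $(K+M_t-1)/2$ DoF by zero forcing followed by asymptotic alignment, and it conjectures the same for all $K$. CoMP transmission over constant channels was studied in [6]. In [7] it was shown that local cooperation of fixed order leaves the DoF per user at $1/2$ as $K\to\infty$. To our knowledge, the conjecture has remained open, as has the exact sum DoF apart from special parameter choices.

Our scheme resembles one that Dytso, Rini, Devroye and Tuninetti [8] used for the two-user interference channel with a cognitive relay. Their relay sends one superposition of the users' signals, designed on a linear deterministic model, that neutralizes the interference at both destinations at once. The CoMP channel has no relay, but we show that one can be emulated.

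The emulation uses signal spaces of polynomials in the channel gains, which come from [2], [3]. Nodes that recover and reprocess the coefficients of such polynomials appear in [9]. Derivatives with respect to the gains appear in [1], as a test of algebraic independence.

*Contributions.*

1. We construct a scheme that meets the outer bound for every $(K,M_t,M_r)$ with $M_t+M_r\le K$. Together with [1], this gives the sum DoF of the CoMP channel for all parameters (Theorem 3).
2. We prove the conjecture of [1]. The conjectured value is optimal when $K+M_t$ is odd or $M_t=1$, and is strictly exceeded otherwise.
3. We show that one subchannel with constant gains suffices, and that linear beamforming approaches the same value over many parallel subchannels.

The outer bound is from [1]. The achievability is new.

*Paper Organization.* Section II defines the channel models and Section III recalls the outer bound. Section IV gives the neutralization scheme for the deterministic model with a relay. Section V removes the relay, treats the Gaussian channel, and gives numerical comparisons. Section VI concludes the paper. Three proofs are deferred to the Appendix.

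*Notation.* $[u:v]$ is the set of integers from $u$ to $v$, and is empty if $v<u$. For a block matrix $A$, the submatrix with block rows in $\mathcal I$ and block columns in $\mathcal J$ is $A[\mathcal I,\mathcal J]$. A $K\times K$ scalar matrix acts on block vectors by multiplying whole blocks by its entries. "Almost all" refers to Lebesgue measure.

## II. Channel Models

### A. The Gaussian CoMP Channel

As in [1], there are $L\ge1$ parallel subchannels. On subchannel $l$, receiver $k$ observes
$$
Y_k(l)=\sum_{j=1}^K H_{kj}(l)X_j(l)+Z_k(l). \tag{1}
$$
The gains are complex, fixed in time and known to all nodes. The noises are independent standard complex Gaussian variables, and each input has average power at most $P$.

The messages $W_1,\dots,W_K$ are independent and uniform. Message $W_i$ is known to the transmitters in $\mathcal T_i$ and is decoded from the outputs of the receivers in $\mathcal R_i$, where
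$$
\mathcal T_i=[i:i+M_t-1],\qquad \mathcal R_i=[i:i+M_r-1] \pmod K .
$$
With $C_\Sigma(P)$ the sum capacity, the sum DoF is
$$
\mathsf{DoF}=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{L\log P}.
$$

Since [1] settles the case $M_t+M_r\ge K+1$, we assume $M_t+M_r\le K$ throughout. We use the parameters
$$
a=M_t-1,\qquad b=M_r-1,\qquad h=\left\lfloor \frac{K-a-b}{2}\right\rfloor\ge1,
$$
$$
n_1=h+b,\qquad n_2=h+a,\qquad n=n_1+n_2,\qquad r=h+a+b. \tag{2}
$$
Thus $r=n_1+a=n_2+b$, $n=r+h$, and $K\in\{n,n+1\}$. The scheme will deliver $r$ symbols to every user in $n$ channel uses.

### B. The Linear Deterministic Model

In the Linear Deterministic Model (LDM), the entries of the $K\times K$ matrix $H$ are independent indeterminates. Inputs and outputs lie in the field $\mathbb F=\mathbb Q(H)$ of rational functions of these entries, and
$$
y_k=\sum_j H_{kj}x_j .
$$
The sets $\mathcal T_i$ and $\mathcal R_i$ are as above.

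### C. The LDM with a Cognitive Relay

The LDM with a Cognitive Relay (LDM-CR) has two phases, of $n_1$ and $n_2$ channel uses. Transmitter $j$ sends $x_j\in\mathbb F^{n_1}$ and then $x'_j\in\mathbb F^{n_2}$. A relay knows all the first-phase inputs. During the second phase it adds a linear function of them at each receiver:
$$
y_k=\sum_jH_{kj}x_j,\qquad y'_k=\sum_jH_{kj}x'_j+\sum_jG_{kj}x_j. \tag{3}
$$
The matrices $G_{kj}\in\mathbb F^{n_2\times n_1}$ may be chosen freely.

A *linear scheme with $r$ streams per user* encodes data $s_i\in\mathbb F^r$, $i\in[1:K]$, as $x=Fs$ and $x'=F's$. It decodes $\hat s=Dy'+D'y$. The block columns $i$ of $F$ and $F'$ must be supported on $\mathcal T_i$, and the block rows $i$ of $D$ and $D'$ on $\mathcal R_i$. Correct decoding means
$$
DHF'+D'HF+DGF=I. \tag{4}
$$

## III. Outer Bound

The following bound is due to [1]. A short proof is included in Appendix A for completeness.

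**Theorem 1** (Outer bound [1]). *If every square submatrix of every $H(l)$ is invertible, then $\mathsf{DoF}\le Kr/n$.*

The hypothesis holds for almost all gains, and the bound applies to arbitrary codes.

## IV. Achievability for the LDM-CR

A transmitter can pass only $n_1$ symbols to the relay, and a receiver can obtain only $n_2$ symbols from it. Cooperation must therefore supply $a$ further streams on the transmit side and $b$ further streams on the receive side. The next theorem shows that both gains can be obtained together.

**Theorem 2.** *The LDM-CR has a linear scheme with $r$ streams per user.*

To avoid wrap-around cases, we work with integer indices and reduce modulo $K$ at the end. A *band matrix* is a block matrix $A=(A_{kj})_{k,j\in\mathbb Z}$ over $\mathbb F$ such that $A_{k+K,j+K}=A_{kj}$, and $A_{kj}=0$ when $|k-j|$ is large. The matrix $[A]_{\le e}$ keeps the blocks with $k-j\le e$ and sets the others to zero.

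Block vectors indexed by $\mathbb Z$ always have finite support. Their *folded* versions, and those of band matrices, are
$$
\bar x_j=\sum_{u\in\mathbb Z}x_{j+uK},\qquad \bar A_{kj}=\sum_{u\in\mathbb Z}A_{k+uK,j},\qquad k,j\in[1:K].
$$
For a row vector $q$ and a column vector $x$,
$$
\overline{Ax}=\bar A\bar x,\qquad \overline{qA}=\bar q\bar A,\qquad \bar q\,\bar x=\sum_{u\in\mathbb Z}q^{(u)}x, \tag{5}
$$
where $q^{(u)}$ is $q$ shifted by $uK$ blocks.

The first ingredient is a family of beams, each sent from $r+1$ transmitters and heard by only $h+1$ receivers. The proof is in Appendix B.

**Lemma 1.** *Let $a\ge1$. There are band matrices $B$ and $C$, with blocks of size $n_2\times a$, such that $H\bar B=\bar C$ and*
$$
B_{jt}=0\ \text{ unless } j\in[t:t+r],\qquad C_{kt}=0\ \text{ unless } k\in[t+b:t+n_1]. \tag{6}
$$
*Moreover, for every $p\in\mathbb Z$ the following square matrix is invertible:*
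$$
C\big[[p+1:p+a],\,[p+1-n_1:p+a-b]\big]. \tag{7}
$$

The matrix (7) contains all the nonzero blocks in its $a$ block rows.

If $b\ge1$, apply Lemma 1 to $H^{\mathsf T}$ with $a$ and $b$ exchanged, and transpose. This gives band matrices $\tilde B$ and $\tilde C$, with blocks of size $b\times n_1$, such that $\overline{\tilde B}H=\overline{\tilde C}$ and
$$
\tilde B_{tk}=0\ \text{ unless } k\in[t:t+r],\qquad \tilde C_{tj}=0\ \text{ unless } j\in[t+a:t+n_2]. \tag{8}
$$
Any $b$ consecutive block columns of $\tilde C$ have full column rank. If $b=0$, the matrices $\tilde B$ and $\tilde C$ are empty, as is $\Psi$ below, and products involving them are zero.

The second ingredient makes the transmit and receive sides compatible. The proof is in Appendix C.

**Lemma 2.** *Let $a\ge\max\{b,1\}$. There are band matrices $\Phi$ and $\Psi$, with blocks of size $a\times n_1$ and $n_2\times b$ respectively, such that the following hold for $\Omega=C\Phi+\Psi\tilde C$.*

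*(i) $\Omega_{kj}=0$ whenever $k-j\in[1-a:b-1]$.*

*(ii) For every $i$, the $r\times r$ matrix*
$$
E_i=\begin{bmatrix}-\Omega_{i,i+a}&C_{i,i-n_1}\\ \tilde C_{i,i+a}&0\end{bmatrix}
$$
*is invertible.*

*(iii) For every $i$, the square matrix $\Psi\big[[i+1:i+b],[i-n_2+1:i]\big]$ is invertible.*

*Proof of Theorem 2.* We distinguish three cases.

**a) Case $a=b=0$.** Here $n_1=n_2=r$. Take $x_i=s_i$, $x'_i=0$ and $G=I$. Then $y'_i=s_i$.

**b) Case $a\ge\max\{b,1\}$.** Put
$$
T=[B\Phi]_{\le-1},\qquad \tilde T=[\Psi\tilde B]_{\le-1},\qquad N=[\Omega]_{\le-a},
$$
and let the relay use
$$
G=H\bar T+\overline{\tilde T}H-\bar N. \tag{9}
$$

*b.1) Transmit vectors.* For $i\in\mathbb Z$, let $\mathcal X_i$ be the space of column vectors $x$, with blocks of size $n_1$ and support in $[i:i+a]$, such that $v=\Phi x$ vanishes on $[i-n_1+1:i-1]$. Counting equations gives
$$
\dim\mathcal X_i\ge(a+1)n_1-a(n_1-1)=r. \tag{10}
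$$
Write $v=v^-+v^+$, where $v^-$ is supported on $t\le i-n_1$ and $v^+$ on $t\ge i$. Define
$$
x'=Bv^--Tx .
$$
At positions $j<i$ we have $(Tx)_j=(Bv)_j=(Bv^-)_j$ by (6). At positions $j>i+a$, both $Tx$ and $Bv^-$ vanish, because $i-n_1+r=i+a$. Hence $x'$ is supported on $[i:i+a]$. User $i$ can therefore send $\bar x$ in the first phase and $\bar x'$ in the second.

*b.2) Receive vectors.* For $k\in\mathbb Z$, let $\mathcal Q_k$ be the space of row vectors $q$, with blocks of size $n_2$ and support in $[k:k+b]$, such that $w=q\Psi$ vanishes on $[k-n_2+1:k-1]$. Write $w=w^-+w^+$, where $w^-$ is supported on $t\le k-n_2$ and $w^+$ on $t\ge k$. Define
$$
q'=w^+\tilde B-q\tilde T .
$$
At positions smaller than $k$, both terms vanish. At positions larger than $k+b=k-n_2+r$, the vectors $q\tilde T$, $w\tilde B$ and $w^+\tilde B$ agree by (8). Hence $q'$ is supported on $[k:k+b]$, and decoder $k$ can compute $\bar q\,y'+\bar q'y$.

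*b.3) Neutralization.* For $q\in\mathcal Q_k$ and $x\in\mathcal X_i$, define the bilinear form
$$
g_{ki}(q,x)=qCv^-+w^+\tilde Cx-qNx. \tag{11}
$$
By (3), (5) and (9), the contribution of $(\bar x,\bar x')$ to $\bar q\,y'+\bar q'y$ is
$$
\begin{aligned}
&\bar qH(\bar x'+\bar T\bar x)+\big(\bar q'+\bar q\,\overline{\tilde T}\big)H\bar x-\bar q\bar N\bar x\\
&\qquad=\bar q\;\overline{Cv^-}+\overline{w^+\tilde C}\;\bar x-\bar q\bar N\bar x
=\sum_{u\in\mathbb Z}g_{k+uK,\,i}\big(q^{(u)},x\big).
\end{aligned} \tag{12}
$$

We claim that $g_{ki}=0$ for all integers $k\ne i$. By (6) and (8), the relevant vectors have the following supports.

| Vector | $Cv^-$ | $Cv^+$ | $w^-\tilde C$ | $w^+\tilde C$ |
|---|---|---|---|---|
| Positions | $\le i$ | $\ge i+b$ | $\le k$ | $\ge k+a$ |

If $k>i$, the first two terms of (11) vanish. The third involves only blocks of $N$ whose row index minus column index is at least $1-a$, so it vanishes too.

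If $k<i$, then $qCv^+=0$ and $w^-\tilde Cx=0$. Therefore
$$
g_{ki}(q,x)=qC\Phi x+q\Psi\tilde Cx-qNx=q(\Omega-N)x .
$$
This involves only blocks whose row index minus column index is at most $b-1$. On these blocks $\Omega=N$ by Lemma 2(i), and the claim follows.

By (12), the single relay matrix (9) thus leaves no interference at any decoder, and the desired gain of user $i$ is $g_{ii}$.

*b.4) The desired signal.* For $k=i$, the same supports give
$$
g_{ii}(q,x)=\begin{bmatrix}q_i& w_i\end{bmatrix}E_i\begin{bmatrix}x_{i+a}\\ v_{i-n_1}\end{bmatrix}. \tag{13}
$$
By Lemma 2(iii), the pair $(q_i,w_i)$ takes every value as $q$ ranges over $\mathcal Q_i$. By Lemma 2(ii), the vectors $x\in\mathcal X_i$ with $g_{ii}(\cdot,x)=0$ therefore form the space
$$
\mathcal K_i=\{x\in\mathcal X_i:\ x_{i+a}=0,\ v_{i-n_1}=0\}.
$$

We show that $\mathcal K_i=\{0\}$. A vector $x\in\mathcal K_i$ is supported on $[i:i+a-1]$, and its $v$ vanishes on $[i-n_1:i-1]$. So $x$ also belongs to $\mathcal X_{i-1}$, with the same $v^-$. For all $q\in\mathcal Q_{i-1}$, step b.3 then gives
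$$
g_{i-1,i-1}(q,x)=g_{i-1,i}(q,x)=0 .
$$
Hence $\mathcal K_i\subseteq\mathcal K_{i-1}$, and by iteration $\mathcal K_i\subseteq\mathcal K_{i-a}$. Vectors in $\mathcal K_{i-a}$ are supported on $[i-a:i-1]$, so $x=0$.

By (10), we can choose $r$ independent vectors in $\mathcal X_i$. Since $\mathcal K_i=\{0\}$, there are $r$ vectors in $\mathcal Q_i$ dual to them under $g_{ii}$. Using these transmit and receive vectors for every $i\in[1:K]$ gives (4).

**c) Case $b>a$.** Take the scheme of case b with $a$ and $b$ exchanged, for the matrix of indeterminates $H^{\mathsf T}$. Transposing its identity (4) gives an identity of the same form for $H$. The new precoders are $(D^{\mathsf T},D'^{\mathsf T})$, the new decoders are $(F^{\mathsf T},F'^{\mathsf T})$, and the relay uses $G^{\mathsf T}$. The two phase lengths and the two support constraints are exchanged, as required. ∎

**Remark 1.** The case $K=4$, $M_t=2$, $M_r=1$ shows the mechanism. Here $n_1=1$ and $n_2=r=2$. Beam $t$ has weights $\beta_{jt}$ on transmitters $t,t+1,t+2$. It is heard only at receivers $t$ and $t+1$, with nonzero gains $\gamma_{kt}$. Choose pairwise independent vectors $V_1,\dots,V_4\in\mathbb Q^2$ and set, with indices modulo 4,
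$$
G_{kj}=\big(H_{k,j-1}\beta_{j-1,j-1}-\gamma_{j-1,j-1}\mathbf 1\{k=j-1\}\big)V_{j-1}.
$$
In the first phase, user $i$ sends its symbols $s$ and $s'$ from transmitters $i$ and $i+1$. In the second phase, these two transmitters send $\beta_{i,i-1}V_{i-1}s-\beta_{ii}V_is'$ and $\beta_{i+1,i-1}V_{i-1}s$.

The relay supplies the third component of beam $i-1$, which user $i$ cannot send itself, and removes that beam at receiver $i-1$. It also cancels $s'$ at every receiver other than $i$. The second-phase contribution of user $i$ is thus $\gamma_{i,i-1}V_{i-1}s-\gamma_{ii}V_is'$ at receiver $i$ and zero elsewhere.

## V. Degrees of Freedom of the Gaussian CoMP Channel

We now transfer Theorem 2 to the channel (1).

**Theorem 3.** *Let $M_t+M_r\le K$ and $L\ge1$. For almost all channel gains,*
$$
\mathsf{DoF}=\frac{Kr}{n}=
\begin{cases}
\dfrac{K+M_t+M_r-2}{2}, & K+M_t+M_r\text{ even},\\[3mm]
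\dfrac{K\,(K+M_t+M_r-3)}{2(K-1)}, & K+M_t+M_r\text{ odd}.
\end{cases} \tag{14}
$$

The two cases correspond to $n=K$ and $n=K-1$. The converse is Theorem 1. Achievability is proved in the next two subsections.

### A. Emulating the Relay

Let $\mathcal P_\delta$ be the set of polynomials in $\mathbb Z[H]$ of degree less than $\delta$ in each variable. Such a polynomial has $\delta^{K^2}$ coefficients.

**Lemma 3.** *There is an integer $c$ such that, for every $\delta\ge1$, each user can convey $r$ arbitrary elements of $\mathcal P_\delta$ in $n$ uses of the LDM, without a relay. All inputs and outputs lie in $\mathcal P_{\delta+c}$, and their coefficients are integer linear combinations of the data coefficients.*

*Proof.* Take the scheme of Theorem 2. For $x\in\mathbb F^{n_1}$ define
$$
\partial x=\sum_{k,j}G_{kj}\,\frac{\partial x}{\partial H_{kj}}\in\mathbb F^{n_2}.
$$
The product rule gives
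$$
\partial(H_{kj}x)=H_{kj}\,\partial x+G_{kj}x. \tag{15}
$$
Transmitter $j$ sends $x_j$ in the first $n_1$ uses and $x'_j-\partial x_j$ in the remaining $n_2$ uses. Receiver $k$ adds $\partial y_k$ to its second-phase output. By (15), it obtains
$$
\sum_jH_{kj}(x'_j-\partial x_j)+\partial\sum_jH_{kj}x_j=\sum_jH_{kj}x'_j+\sum_jG_{kj}x_j .
$$
This is $y'_k$ in (3). No node has used any additional message knowledge, and decoder $i$ recovers $s_i$.

It remains to clear denominators. Choose a nonzero $\Delta\in\mathbb Z[H]$ such that $\Delta F$, $\Delta F'$ and $\Delta G$ have entries in $\mathbb Z[H]$. Given data $\sigma_i\in\mathcal P_\delta^{\,r}$, put $s_i=\Delta^3\sigma_i$. Then $x_j$ and $x'_j$ are multiples of $\Delta^2$ in $\mathbb Z[H]$. The partial derivatives of $x_j$ are multiples of $\Delta$, so $\partial x_j$ also has entries in $\mathbb Z[H]$. All these maps are $\mathbb Z$-linear and raise degrees by an amount independent of $\delta$. ∎

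### B. Achievability with Constant Gains

It suffices to treat $L=1$, since the scheme can be run separately on each subchannel. We use real interference alignment [3] in the complex form of [4], which rests on the following result.

*Kleinbock's theorem* [10, Theorem 1.1]. Let $f_1,\dots,f_\nu$ be complex analytic on a connected open subset of $\mathbb C^d$, with $1,f_1,\dots,f_\nu$ linearly independent over $\mathbb R$. Then, for almost every $z$ and every $\epsilon>0$, the inequality
$$
\Big|p+\sum_iq_if_i(z)\Big|\le\big(\max_i|q_i|\big)^{-(\nu-1)/2-\epsilon}
$$
has only finitely many solutions $p\in\mathbb Z$, $q\in\mathbb Z^\nu\setminus\{0\}$.

Put $J=(\delta+c)^{K^2}$ and apply the theorem to the $J-1$ nonconstant monomials of $\mathcal P_{\delta+c}$. Almost every $H\in\mathbb C^{K\times K}$ is also a zero of no nonzero integer polynomial. Hence, for almost every $H$ and all $\delta$ and $\epsilon$, there is $\kappa>0$ such that
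$$
|f(H)|\ge\kappa A^{-(J-2)/2-\epsilon} \tag{16}
$$
for every $A\ge 1$ and every nonzero $f\in\mathcal P_{\delta+c}$ whose coefficients have absolute value at most $A$.

Fix such an $H$, and fix $\delta$ and $\epsilon$. Below, $c_1,c_2,c_3$ are positive constants independent of $P$. Let
$$
A=\big\lfloor P^{1/(J+4\epsilon)}\big\rfloor,
$$
and draw all data coefficients independently and uniformly from $[0:A-1]$.

Each transmitter evaluates its $n$ input polynomials from Lemma 3 at the true matrix $H$. The values have modulus at most $c_1A$. It sends them scaled by $\sqrt P/(c_1A)$, which meets the power constraint.

Each noiseless output is the scaled value at $H$ of a polynomial in $\mathcal P_{\delta+c}$ with coefficients bounded by $c_2A$. By (16), the values of distinct such polynomials are separated by at least
$$
c_3\sqrt P\,A^{-J/2-\epsilon}\ge c_3A^{\epsilon},
$$
which tends to infinity with $P$. Nearest-point detection therefore recovers all output polynomials with error probability tending to zero. Decoder $i$ then obtains $\sigma_i$ by Lemma 3.

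By Fano's inequality, its estimate $\hat\sigma_i$ satisfies
$$
I(\sigma_i;\hat\sigma_i)\ge(1-o(1))\,r\,\delta^{K^2}\log A .
$$
Independent random outer codes achieve these mutual informations simultaneously, per $n$ channel uses. Every user thus attains
$$
\frac rn\cdot\frac{\delta^{K^2}}{(\delta+c)^{K^2}+4\epsilon}
$$
DoF. Letting $\delta\to\infty$ completes the proof of Theorem 3. ∎

**Remark 2.** With $L=J$ subchannels, linear beamforming suffices. Let the data coefficients be complex, and send the value of each input polynomial at $H(l)$ on subchannel $l$. Evaluation at $J$ points is invertible on a $J$-dimensional polynomial space for almost all choices of the points. The receivers therefore recover all output coefficients with noise of bounded variance. The decoder of Lemma 3 is linear, so the scheme attains $(Kr/n)\,(\delta/(\delta+c))^{K^2}$ DoF, which tends to (14).

**Remark 3.** For $M_r=1$ and $M_t<K$, formula (14) gives $(K+M_t-1)/2$ when $K+M_t$ is odd. When $K+M_t$ is even, it gives
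$$
\frac{K+M_t-1}{2}+\frac{M_t-1}{2(K-1)}.
$$
For $M_t=K$, channel inversion gives $K$. The DoF conjectured in [1] is therefore achievable for every $K$.

### C. Numerical Comparisons

The table compares Theorem 3 with the DoF without cooperation and with $(K+M_t-1)/2$, which uses transmit cooperation only. The starred entries have $K\ge10$ and lie in the conjectured range of [1].

| $(K,M_t,M_r)$ | No cooperation | $(K+M_t-1)/2$ | Exact sum DoF |
|---|---|---|---|
| $(4,2,1)$ | $2$ | $5/2$ | $8/3$ |
| $(6,2,1)$ | $3$ | $7/2$ | $18/5$ |
| $(7,3,3)$ | $7/2$ | $9/2$ | $35/6$ |
| $(9,3,2)$ | $9/2$ | $11/2$ | $6$ |
| $(12,3,1)$ | $6$ | $7^*$ | $7$ |
| $(20,4,4)$ | $10$ | $(23/2)^*$ | $13$ |

The exact value depends on the cooperation orders only through $M_t+M_r$. Cooperation can therefore be moved between transmitters and receivers without changing the sum DoF.

## VI. Conclusion

We determined the sum DoF of the fully connected CoMP channel for all numbers of users and all cooperation orders, and in particular proved the conjecture of [1]. The optimal scheme combines local beamforming with simultaneous neutralization by a cognitive relay that the nodes emulate.

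The result concerns almost all gains, known exactly, and the polynomial spaces used are very large. We make no claim about moderate SNR. The full DoF region and cooperation sets that are not intervals are not treated here.

## Appendix

### A. Proof of Theorem 1

Take $n\le K$ cyclically consecutive users. Let $\mathcal U_1$ consist of the first $n_2$ of them, $\mathcal U_2$ of the remaining $n_1$, and $\mathcal U_0$ of all other users. The decoders of $\mathcal U_1$ use a set $\mathcal A$ of $n_2+b=r$ receivers. The messages of $\mathcal U_2$ are known only to a set $\mathcal B$ of $n_1+a=r$ transmitters.

For a code of length $\tau$ and rates $R_i$, Fano's inequality gives, with $\epsilon_\tau\to0$,
$$
\begin{aligned}
\tau\Big(\sum_{i\in\mathcal U_1\cup\,\mathcal U_2}R_i-\epsilon_\tau\Big)
&\le I(W_{\mathcal U_1};Y_{\mathcal A}\mid W_{\mathcal U_0})+I(W_{\mathcal U_2};Y_{\mathcal A},Y_{\mathcal A^c}\mid W_{\mathcal U_0},W_{\mathcal U_1})\\
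&=I(W_{\mathcal U_1},W_{\mathcal U_2};Y_{\mathcal A}\mid W_{\mathcal U_0})+I(W_{\mathcal U_2};Y_{\mathcal A^c}\mid Y_{\mathcal A},W_{\mathcal U_0},W_{\mathcal U_1}).
\end{aligned}
$$
The first term on the last line is at most $\tau(Lr\log P+O(1))$.

In the second term, the inputs outside $\mathcal B$ are known and can be removed from all outputs. After that, on each subchannel, subtract $H[\mathcal A^c,\mathcal B]\,H[\mathcal A,\mathcal B]^{-1}Y_{\mathcal A}$ from $Y_{\mathcal A^c}$. Only a fixed linear combination of noises remains. The second term is thus at most $\tau\,O(1)$, uniformly in $P$.

Hence any $n$ consecutive users have sum rate at most $Lr\log P+O(1)$. Each user belongs to $n$ of the $K$ such groups. Summing over the groups gives $n\,\mathsf{DoF}\le Kr$. ∎

### B. Proof of Lemma 1

*Scalar beams.* For each $t\in[1:K]$, we seek a vector $\beta_t\in\mathbb F^K$ supported on $[t:t+r]$ such that $\gamma_t=H\beta_t$ is supported on $[t+b:t+b+h]$, both modulo $K$. This is a system of $K-h-1$ homogeneous equations in $r+1\le K$ unknowns.

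We first examine one rational matrix. Identify $\mathbb Q^K$ with $\mathbb Q[\zeta]/(\zeta^K-1)$, and let $H^0$ be multiplication by
$$
\frac{\zeta^b(1+\zeta)^h}{2-\zeta^r}.
$$
The denominator is invertible because it has no zero of modulus one. One solution of the system is
$$
\beta^0_t=\zeta^t(2-\zeta^r),\qquad \gamma^0_t=\zeta^{t+b}(1+\zeta)^h .
$$

A general solution has the form $\beta_t=\zeta^tf$, $\gamma_t=\zeta^{t+b}g$, where $\deg f\le r$, $\deg g\le h$, and $\zeta^K-1$ divides
$$
(1+\zeta)^hf-(2-\zeta^r)g .
$$
This polynomial has degree at most $n$. It is zero if $K=n+1$, and a constant multiple of $\zeta^K-1$ if $K=n$. When it is zero, coprimality forces $f$ to be a constant multiple of $2-\zeta^r$. The solution space therefore has dimension at most
$$
n+2-K=(r+1)-(K-h-1).
$$
So the equations are independent at $H^0$. By Cramer's rule, there is a solution $\beta_t$ over $\mathbb F$ that is defined at $H^0$ and equals $\beta^0_t$ there.

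Write the entries as $\beta_{jt}$, $j\in[t:t+r]$, and $\gamma_{kt}$, $k\in[t+b:t+n_1]$. Set them to zero for other integers $j$ and $k$, and extend them periodically to all $t\in\mathbb Z$.

*Nonzero minors.* Fix $p$ and consider the $a\times n_2$ matrix $\Gamma=(\gamma_{kt})$, with $k$ and $t$ in the ranges of (7). At $H^0$, its rows are the coefficient vectors of $\zeta^u(1+\zeta)^h$, $u\in[0:a-1]$.

A nonzero multiple $\sum_e\lambda_e\zeta^e$ of $(1+\zeta)^h$ satisfies $\sum_e\lambda_e(-1)^ee^u=0$ for $u\in[0:h-1]$. By the Vandermonde determinant, it has at least $h+1$ nonzero coefficients. Thus no nonzero combination of the rows vanishes in $a$ of the $h+a$ positions. Every $a\times a$ minor of $\Gamma$ is therefore nonzero at $H^0$, and hence nonzero in $\mathbb F$.

*Block beams.* Put $B_{jt}=\beta_{jt}V_t$ and $C_{kt}=\gamma_{kt}V_t$, where $V_t=V_{t+K}\in\mathbb F^{n_2\times a}$. Then (6) and $H\bar B=\bar C$ hold.

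For fixed $p$, the determinant of (7) is a polynomial in the entries of the $V_t$. The $n_2\le K$ values of $t$ involved are distinct modulo $K$, so these matrices can be chosen independently. Number them $0,\dots,n_2-1$, and give the $u$-th matrix the unit columns $e_u,\dots,e_{u+a-1}$, with indices modulo $n_2$. After permuting rows and columns, (7) becomes block diagonal. Each diagonal block consists of $a$ distinct columns of $\Gamma$ and is invertible.

The determinant is thus a nonzero polynomial for each of the $K$ residues of $p$. Since $\mathbb F$ is infinite, one choice of the $V_t$ makes all $K$ determinants nonzero. ∎

### C. Proof of Lemma 2

*Step 1: Decomposing the left kernel of $C$.* This step is the minimal-span reduction familiar from trellis theory [11]. Call a row vector $\theta$ a *check* if $\theta C=0$. Let $\mathcal C_p$ be the space of checks supported on $[p:p+a]$.

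By (7), a check supported on $a$ consecutive blocks is zero. A nonzero element of $\mathcal C_p$ therefore has a nonzero block at position $p$. It follows that the sum of the spaces $\mathcal C_p$ is direct.

Let $\theta$ be a check supported on $[p:p']$, with $p'\ge p+a$. By (7), there is a row vector $\eta$ supported on $[p:p+a]$, with $\eta_p=\theta_p$, that annihilates the block columns $[p+1-n_1:p+a-b]$ of $C$. The only other block column whose support meets $[p:p+a]$ is column $p-n_1$, and its support ends at $p$. On that column $\eta$ acts as $\theta$ does. Hence $\eta\in\mathcal C_p$, and $\theta-\eta$ is a check supported on $[p+1:p']$.

By induction, every check supported on $[p:p']$ has a unique decomposition
$$
\theta=\sum_{l=p}^{p'-a}\pi_l(\theta),\qquad \pi_l(\theta)\in\mathcal C_l . \tag{17}
$$
The projections $\pi_l$ are linear maps on the space of all checks.

*Step 2: The blocks $\Omega_{kj}$ with $k-j\in[-a:b-1]$ can be prescribed arbitrarily, subject to periodicity.* These blocks range over a finite-dimensional space and depend linearly on $(\Phi,\Psi)$. Suppose that the map is not onto. Then there is a nonzero band matrix $\Theta$, with $n_1\times n_2$ blocks $\Theta_{jk}$ supported on $k-j\in[-a:b-1]$, such that
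$$
\operatorname{tr}\big(\Theta(C\Phi+\Psi\tilde C)\big)=0\quad\text{for all band matrices }\Phi,\Psi .
$$
Here the trace is taken over one period. It is invariant under cyclic permutations of products of band matrices. Hence
$$
\Theta C=0,\qquad \tilde C\Theta=0 .
$$

Each scalar row of $\Theta$ is thus a check. Let $\Theta^{l}$ be obtained by applying $\pi_l$ to every row. By linearity, $\tilde C\Theta^{l}=0$.

The rows in block row $j$ of $\Theta$ are supported on $[j-a:j+b-1]$. By (17), block row $j$ of $\Theta^{l}$ vanishes unless $j\in[l+a-b+1:l+a]$. If $b=0$ this range is empty. If $b\ge1$ it consists of $b$ consecutive positions, on which $\tilde C$ has full column rank. In both cases $\Theta^{l}=0$ for every $l$. Then $\Theta=0$, a contradiction.

*Step 3: Properties (i) and (ii).* In (7) with $p=i-1$, the only nonzero block of the first block column is $C_{i,i-n_1}$. This block therefore has rank $a$. In the same way, the last block column of the corresponding matrix for $\tilde C^{\mathsf T}$ shows that $\tilde C_{i,i+a}$ has rank $b$.

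Both $\ker\tilde C_{i,i+a}$ and $\mathbb F^{n_2}/\operatorname{im}C_{i,i-n_1}$ thus have dimension $h$. Choose $\Omega_{i,i+a}$, periodically in $i$, to induce an isomorphism from the first space to the second. Then $E_i$ has trivial kernel. By Step 2, there are $\Phi$ and $\Psi$ that realize these blocks together with the zeros required in (i).

*Step 4: Property (iii).* There is nothing to prove if $b=0$. Otherwise, let $\Xi$ be a band matrix with $a\times b$ blocks, supported within distance $K$ of the diagonal. Replacing $(\Phi,\Psi)$ by
$$
(\Phi-\Xi\tilde C,\ \Psi+C\Xi)
$$
leaves $\Omega$ unchanged, and so preserves (i) and (ii). It adds to the matrix in (iii) the product
$$
C\big[[i+1:i+b],[i+1-n_1:i]\big]\ \ \Xi\big[[i+1-n_1:i],[i-n_2+1:i]\big].
$$
The first factor has full row rank, by (7) and $b\le a$. The second factor is arbitrary, because its $n_1\le K$ block rows are distinct modulo $K$.

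For each $i$, the determinant in (iii) is therefore a nonzero polynomial in the entries of $\Xi$. Since $\mathbb F$ is infinite, one choice of $\Xi$ makes it nonzero for all $i\in[1:K]$, and by periodicity for all $i$. ∎

## References

[1] V. S. Annapureddy, A. El Gamal, and V. V. Veeravalli, "Degrees of freedom of interference channels with CoMP transmission and reception," *IEEE Trans. Inf. Theory*, 2012; arXiv:1109.5396.

[2] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory*, 2008.

[3] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, 2014.

[4] M. A. Maddah-Ali, "On the degrees of freedom of the compound MISO broadcast channels with finite states," in *Proc. IEEE Int. Symp. Inf. Theory*, 2010.

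[5] A. Lapidoth, S. Shamai, and M. A. Wigger, "On cognitive interference networks," in *Proc. IEEE Inf. Theory Workshop*, 2007.

[6] C. Wilson and V. V. Veeravalli, "Degrees of freedom for the constant MIMO interference channel with CoMP transmission," *IEEE Trans. Commun.*, 2014.

[7] A. El Gamal, V. S. Annapureddy, and V. V. Veeravalli, "Interference channels with coordinated multi-point transmission: Degrees of freedom, message assignment, and fractional reuse," *IEEE Trans. Inf. Theory*, 2014; arXiv:1211.2897.

[8] A. Dytso, S. Rini, N. Devroye, and D. Tuninetti, "On the capacity region of the two-user interference channel with a cognitive relay," arXiv:1409.2370, 2014.

[9] I. Shomorony and A. S. Avestimehr, "Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake," *IEEE Trans. Inf. Theory*, 2014.

[10] D. Kleinbock, "Baker–Sprindžuk conjectures for complex analytic manifolds," arXiv:math/0210369, 2002.

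[11] F. R. Kschischang and V. Sorokine, "On the trellis structure of block codes," *IEEE Trans. Inf. Theory*, 1995.
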